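\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,hmargin=2.7cm,vmargin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pker}{pker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ind}{ind}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\Hc}{\mathcal H_\pi}
\newcommand{\Hs}{\mathcal H_\pi^\infty}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Oc}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
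\newcommand{\z}{\mathfrak z}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fv}{\mathfrak v}

\title{Symplectic projective orbits of connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an irreducible unitary representation $\pi$ of an arbitrary connected Lie group has a symplectic projective orbit if and only if some linear functional, compatible with $\pi$ on the projective kernel, has a connected stabiliser that acts in $\pi$ as a relatively compact group. We also determine when all smooth projective orbits are symplectic. For unimodular groups, both properties are related to square-integrability. For exponential groups, we find the exact range of the moment map and express both properties in terms of the coadjoint orbit of $\pi$, without assuming unimodularity.
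\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected Lie group and $(\pi,\Hc)$ an irreducible unitary representation of $G$. The ray $[\eta]$ of a nonzero smooth vector $\eta\in\Hs$ generates a \emph{projective orbit}
\[
G\cdot[\eta]=\{[\pi(x)\eta]:x\in G\}
\]
in the projective space of $\Hc$. Only orbits of smooth vectors are considered below. Such an orbit is \emph{symplectic} if the Fubini--Study form is nondegenerate on it, and $\pi$ is a \emph{coherent state representation} if it has a symplectic orbit.

For compact groups, the symplectic orbits were described by Kostant and Sternberg \cite{KS}. K\"ahler orbits of noncompact groups were studied by Lisiecki \cite{L90,L91} and Neeb \cite{Neeb}. The result closest to ours is due to Belti\c t\u a and van Velthoven \cite[Thms.~1.1 and 3.4]{BV}. They prove that, if $G$ is exponential and its quotient by the projective kernel $\pker(\pi)$ is unimodular, then three conditions are equivalent: some orbit is symplectic, all orbits are symplectic, and $\pi$ is square-integrable modulo $\pker(\pi)$. They attribute the announcement of the nilpotent case to Lisiecki.

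The purpose of this paper is to characterise the first two conditions for all connected Lie groups. On the Lie algebra $\mathfrak p_\pi$ of $\pker(\pi)$, write $d\pi=i\lambda_\pi I$, and set
\[
A_\pi=\{f\in\g^*: f|_{\mathfrak p_\pi}=\lambda_\pi\}.
\]
This affine space contains the range of the moment map, $J_\pi(\eta)(X)=-i(d\pi(X)\eta,\eta)/\|\eta\|^2$. Let $\Omega_\pi$ be the interior in $A_\pi$ of $\conv(\Ran J_\pi)$. Call a subalgebra $\h\subseteq\g$ \emph{$\pi$-compact} if $\pi(\exp\h)$ generates a relatively compact subgroup of $\Uc(\Hc)$ in the strong topology. Equivalently, $\Hc$ is an orthogonal sum of finite-dimensional subspaces invariant under $\pi(\exp\h)$.

\begin{theorem}\label{thm:main}
Let $\pi$ be an irreducible unitary representation of a connected Lie group $G$.
\begin{enumerate}[\rm(i)]
\item Some projective orbit is symplectic if and only if the coadjoint stabiliser $\g(f)$ is $\pi$-compact for some $f\in A_\pi$.
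\item If $\dim\Hc=\infty$, then all projective orbits are symplectic if and only if $\Omega_\pi$ is a coadjoint orbit.
\end{enumerate}
\end{theorem}

The group need not be solvable, unimodular or of type I. The point of (i) is that $f$ need not lie in the range of the moment map. For many groups, the criterion therefore does not depend on the representation.

\begin{corollary}\label{cor:closed}
Suppose that $\Ad(G)$ is closed in $GL(\g)$ and that $\pi$ has discrete kernel. Then $\pi$ is a coherent state representation if and only if $\g(f)$ is compactly embedded for some $f\in\g^*$. For semisimple $G$, this means that $\g$ has a compactly embedded Cartan subalgebra.
\end{corollary}

Example~\ref{ex:nonclosed} shows that the closedness assumption cannot be omitted.

The relation with square-integrability takes the following form. A vector $\eta\in\Hs\setminus\{0\}$ is \emph{admissible} if $|(\eta,\pi(\cdot)\eta)|$ is square-integrable for the invariant measure on $G/G_{[\eta]}$, where $G_{[\eta]}$ is the stabiliser of $[\eta]$; cf.\ \cite{MV}.

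\begin{theorem}\label{thm:unimod}
Let $G$ be a connected unimodular Lie group with centre $Z(G)$, and let $\pi$ be an irreducible unitary representation with discrete kernel.
\begin{enumerate}[\rm(i)]
\item If $\dim\Hc=\infty$, then all projective orbits are symplectic if and only if $\pi$ is square-integrable modulo $Z(G)$ and $G/Z(G)$ has no nontrivial compact subgroup.
\item If $G$ is amenable (for instance, solvable), then $\pi$ is a coherent state representation if and only if it has a smooth admissible vector. If moreover $\Ad(G)$ is closed, this holds if and only if $\pi$ is square-integrable modulo $Z(G)$.
\item If $\Ad(G)$ is closed, then $\pi$ is a coherent state representation if and only if some irreducible representation of $G$ is square-integrable modulo $Z(G)$.
\end{enumerate}
\end{theorem}

Lastly, for an exponential group we show that $\Ran J_\pi$ is the relative interior of the convex hull of the coadjoint orbit of $\pi$. Its closure was determined by Arnal and Ludwig \cite{AL}. This makes both parts of Theorem~\ref{thm:main} explicit; see Theorem~\ref{thm:exp}.

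The link between square-integrability and compact coadjoint stabilisers is due to Duflo \cite{Duflo}, and unimodular groups with square-integrable representations were described by Anh \cite{Anh}. Propositions~\ref{prop:sq} and \ref{prop:structure} are versions of their results, proved here in the form we need. The main new step is the passage from a compact stabiliser to a symplectic orbit in a given representation.

Section~\ref{sec:prelim} collects facts on stabilisers and square-integrability. Theorem~\ref{thm:main} is proved in Section~\ref{sec:symp} and Theorem~\ref{thm:unimod} in Section~\ref{sec:unimod}. Section~\ref{sec:exp} treats exponential groups.

\subsection*{Notation}
Lie groups are second countable, and $G_0$ is the identity component of $G$. For $f\in\g^*$, put $B_f(X,Y)=f([X,Y])$. The radical of $B_f$ is the Lie algebra $\g(f)$ of the stabiliser $G(f)$. A subalgebra $\h$ is \emph{compactly embedded} if $e^{\ad\h}$ generates a bounded subgroup of $GL(\g)$. The annihilator of $\h$ is $\h^\perp$, and the unit circle is $\TT$.

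\section{Irreducible representations of connected Lie groups}\label{sec:prelim}

\subsection{Projective kernel and stabilisers}
Call $\pi$ \emph{normalised} if it is faithful and $\pi(G)\supseteq\TT I$. We then regard $G$ as a subgroup of $\Uc(\Hc)$, keeping its Lie topology, and $\g_\CC$ as a space of operators on $\Hs$. The centre is $Z=\TT I$, with Lie algebra $\z=\RR E$, where $E=iI$. For a subalgebra $\h\supseteq\z$, put $A(\h)=\{f\in\h^*:f(E)=1\}$, so that $A_\pi=A(\g)$.

In general, let $G_\pi$ be the quotient of $G\times\TT$ by the kernel of $(x,z)\mapsto z\pi(x)$. Its representation on $\Hc$ is normalised and has the same smooth vectors and projective orbits, and $G_\pi/Z=G/\pker(\pi)$. Pullback by $d\pi$ identifies $A(\g_\pi)$ with $A_\pi$. This identification respects coadjoint orbits, moment maps and $\pi$-compactness of stabilisers. We may therefore assume that $\pi$ is normalised, and do so in this subsection.

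\begin{lemma}\label{lem:closure}
Let $L\subseteq G$ be a subgroup whose closure $K$ in $\Uc(\Hc)$ is compact. Then $\Ad(L)$ is bounded, $K$ is a Lie group acting continuously on $G$ by conjugation, and $K$ acts continuously on the Fr\'echet space $\Hs$.
\end{lemma}

\begin{proof}
If $\Ad(L)$ is unbounded, there are $x_n\in L$ converging in $K$ and $X_n\to0$ in $\g$ with $\Ad(x_n)X_n\to Y\ne0$. Then $\exp tY=\lim x_n\exp(tX_n)x_n^{-1}=I$ for all $t$, a contradiction.

Hence, for each $k\in K$, there is a unique $a_k$ in the compact group $\overline{\Ad(L)}$ such that $k\exp(X)k^{-1}=\exp(a_kX)$ for all $X$. The homomorphism $k\mapsto a_k$ has closed graph, so it is continuous. Its kernel lies in $\TT I$, so $K$ is a Lie group. The last assertion follows from $Dk\xi=k\,a_k^{-1}(D)\xi$, for $D$ in the enveloping algebra and $\xi\in\Hs$.
\end{proof}

\begin{lemma}\label{lem:stab}
\begin{enumerate}[\rm(i)]
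\item For $\eta\in\Hs\setminus\{0\}$, the group $G_{[\eta]}$ is relatively compact in $\Uc(\Hc)$.
\item If $X\in\g$ and $\exp\RR X$ has an eigenvector in $\Hc$, then it has one in $\Hs$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Fubini--Study metric induces an invariant, hence complete, Riemannian metric on $G/G_{[\eta]}$. The orbits of $G_{[\eta]}$ in this space lie in spheres, so they are relatively compact. Thus $G_{[\eta]}x\eta$ is relatively compact in $\Hc$ for each $x\in G$. Since the vectors $x\eta$ are total, the claim follows.

(ii) After adding a multiple of $E$ to $X$, we may assume that $\exp\RR X$ fixes some $\xi\ne0$. Let $\h$ be the smallest ideal such that $e^{\RR\ad X}$ is bounded on $\g/\h$. Moore's theorem \cite{Moore} states that vectors fixed by $\exp\RR X$ are fixed by $\exp\h$. Irreducibility and faithfulness give $\h=0$, so $e^{\RR\ad X}$ preserves a Euclidean norm on $\g$. For a radial bump function $\varphi\geq0$ of small support, $\int_\g\varphi(Y)\exp(Y)\xi\,dY$ is a nonzero smooth fixed vector.
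\end{proof}

\begin{lemma}\label{lem:sharp}
Let $\eta\in\Hs\setminus\{0\}$ and let $K$ be the closure of $G_{[\eta]}$ in $\Uc(\Hc)$. Then $G^\sharp=GK$ is a connected Lie group, $\eta$ is smooth for $G^\sharp$, and
\[
G^\sharp_{[\eta]}=K,\qquad G^\sharp/K=G/G_{[\eta]},\qquad [\g^\sharp,\g^\sharp]\subseteq\g.
\]
If $G$ is unimodular, respectively amenable, then so is $G^\sharp$.
\end{lemma}

\begin{proof}
By the preceding lemmas, $G^\sharp$ is a quotient of the Lie group $G\rtimes K$. It is connected since $K=G_{[\eta]}K_0$. As $K$ acts on $\eta$ by a character, $\eta$ is smooth and its ray has stabiliser $G_{[\eta]}K=K$. The normal subgroup $G$ acts trivially on $\g^\sharp/\g$, and so does $K$ by density. Hence $\g^\sharp/\g$ is abelian. Thus $\g$ and $\g^\sharp$ have the same Levi factors, which settles amenability. Finally, $|\det\Ad|$ for $G^\sharp$ is trivial on $K$ and restricts on $G$ to the corresponding function for $G$.
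\end{proof}

\subsection{Square-integrable representations}
An irreducible representation is \emph{square-integrable} if it has a nonzero matrix coefficient in $L^2(G)$, or equivalently, if it is contained in the left regular representation \cite{DM}. For unimodular $G$, all its coefficients are then in $L^2(G)$. We use three standard facts.

\smallskip
(F1) An irreducible subrepresentation of $\int^\oplus\rho_x\,d\mu(x)$ is contained in $\rho_x$ for all $x$ in a set of positive measure. This follows from the extremality of its diagonal coefficients.

\smallskip
(F2) A connected reductive Lie group has a square-integrable representation if and only if some Cartan subalgebra generates a compact subgroup. In that case, every character of the centre is the central character of such a representation \cite{HC,Wolf}.

\smallskip
(F3) Let $S$ be a closed normal unimodular subgroup of $G$, and $\sigma$ a square-integrable representation of $S$ whose class is fixed by $G$. By \cite{Mackey}, $\sigma$ extends to a projective representation $\tilde\sigma$ of $G$ with multiplier $\gamma$ lifted from $G/S$. The irreducible representations of $G$ restricting to multiples of $\sigma$ are the $\rho\otimes\tilde\sigma$, with $\rho$ an irreducible $\bar\gamma$-representation of $G/S$. For $u=\sum u_j\otimes e_j$ and $v=\sum v_k\otimes e_k$, with $(e_j)$ an orthonormal basis, the orthogonality relations give
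\[
\int_S|(u,(\rho\otimes\tilde\sigma)(xs)v)|^2\,ds=d_\sigma^{-1}\sum_{j,k}|(u_j,\rho(x)v_k)|^2 .
\]
Hence $\rho\otimes\tilde\sigma$ is square-integrable if and only if $\rho$ is.

\smallskip
In the next proposition, $G$ is any Lie group, possibly disconnected, with a distinguished central circle $Z=\TT$. We define $E$ by $\exp tE=e^{it}$ and $A(\g)$ as before. A representation is \emph{genuine} if each $z\in Z$ acts as the scalar $z$. The proof is the Mackey reduction used in \cite{Anh,Duflo}.

\begin{proposition}\label{prop:sq}
\begin{enumerate}[\rm(i)]
\item If some genuine irreducible representation of $G$ is square-integrable, then $G(f)_0$ is compact for some $f\in A(\g)$.
\item If $G(f)$ is compact for all $f\in A(\g)$, then all genuine irreducible representations of $G$ are square-integrable.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\dim G$.

\emph{Case 1: there is a closed connected abelian normal subgroup $N\supsetneq Z$.}
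Let $\chi$ be a genuine character of $N$, with stabiliser $G_\chi$, and put $G'=G_\chi/\ker\chi$. Then $\dim G'<\dim G$. By the imprimitivity theorem, induction from $G_\chi$ is an equivalence between genuine representations of $G'$ and representations of $G$ whose spectral measure on $\widehat N$ is carried by $G\chi$. It takes the genuine part of $L^2(G')$ to $\ind_N^G\chi$. The genuine part of $L^2(G)$ is $\int^\oplus\ind_N^G\chi\,d\chi$. An orbit of genuine characters has positive measure exactly when it is open. By (F1), the genuine square-integrable representations of $G$ are therefore those induced from genuine square-integrable representations of groups $G'$ for which $G\chi$ is open.

Let $f\in A(\g)$ extend $-i\,d\chi$. It induces $f'\in A(\g')$, and every element of $A(\g')$ arises in this way. Since $(\ad Y)^2=0$ for $Y\in\n$, we have
\[
Nf=f+\ad^*(\n)f=f+\g_\chi^\perp,\qquad N\cap G(f)=\exp(\n\cap\g(f)).
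\]
Thus the preimage of $G'(f')$ in $G_\chi$ is $NG(f)$, and
\begin{equation}\label{eq:stab}
G(f)/(N\cap G(f))\cong G'(f')/Z.
\end{equation}
The tangent space of $G\chi$ is the annihilator of $\n\cap\g(f)$ in $\n^*$. The maximal torus of $N$ is central in $G_0$, and $G\chi$ is open if and only if $N\cap G(f)$ equals this torus, that is, if and only if $N\cap G(f)$ is compact. Now (i) follows from \eqref{eq:stab} and induction. In (ii), all orbits are open, so there are countably many and each genuine irreducible representation is carried by one of them. By \eqref{eq:stab}, the induction hypothesis applies to $G'$.

If Case 1 does not occur, every $\Ad(G)$-invariant abelian ideal lies in $\z$. The nilradical $\n$ then has centre $\z$. It is at most two-step nilpotent, since otherwise the penultimate nonzero term of its lower central series would be abelian and noncentral. Two cases remain.

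\emph{Case 2: $\n$ is a Heisenberg algebra.}
The corresponding closed subgroup $N$ acts transitively on $A(\n)$, with stabiliser $Z$. Fix $\ell\in A(\n)$, with stabiliser $G_\ell$ in $G$. Then $G=G_\ell N$ and $G_\ell\cap N=Z$. Let $G'$ be the pullback of the metaplectic double cover under $G_\ell\to Sp(\ker\ell)$. By the Stone--von Neumann theorem, each genuine irreducible representation of $G$ has the form
\[
xn\longmapsto\rho(x')\otimes\omega(x')\sigma(n).
\]
Here $x'\in G'$ lifts $x\in G_\ell$, the representations $\sigma$ and $\omega$ are the Schr\"odinger and metaplectic ones, and $\rho$ is genuine and irreducible. By (F3), it is square-integrable if and only if $\rho$ is. Every element of $A(\g)$ is conjugate to an extension $f$ of $\ell$. These extensions correspond bijectively, by restriction, to the elements $f'\in A(\g')$, and $G'(f')$ is a double cover of $G(f)$. Both assertions follow by induction.

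\emph{Case 3: $\n=\z$.}
Then $\g=\z\oplus[\g,\g]$ is reductive. The element of $A(\g)$ vanishing on $[\g,\g]$ is fixed by $G$. So in (ii) the group $G$ is compact, and the claim is clear. For (i), decompose $L^2(G_0)$ into irreducibles and induce to $G$. By (F1), the given representation is contained in $\ind_{G_0}^G\sigma$ for an irreducible $\sigma$. Its restriction to $G_0$ is thus a direct sum of irreducibles, and it is also contained in a multiple of $L^2(G_0)$. By (F2), some Cartan subalgebra $\ft$ generates a compact group. Choose $f\in A(\g)$ with $\g(f)=\ft$.
\end{proof}

\section{Symplectic projective orbits and compact stabilisers}\label{sec:symp}

In this section $G$ is connected and, unless stated otherwise, $\pi$ is normalised. We write $J=J_\pi$. One always has $\g_{[\eta]}\subseteq\g(J(\eta))$, and by \cite[Lem.~3.1]{BV},
\begin{equation}\label{eq:crit}
G\cdot[\eta]\text{ is symplectic}\iff\g_{[\eta]}=\g(J(\eta)).
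\end{equation}

\subsection{Toral functionals and weights}
Call $f\in A(\g)$ \emph{toral} if $\g(f)$ is abelian and $\pi$-compact. The first lemma is a familiar slice argument; cf.\ \cite[Sect.~2]{MY}.

\begin{lemma}\label{lem:toral}
Let $f_0\in\g^*$ have $\pi$-compact stabiliser $\h=\g(f_0)$. Every maximal abelian subalgebra $\ft$ of $\h$ is the stabiliser of a toral functional.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:closure}, $\h$ is a compact Lie algebra and $\g=\h\oplus\fv$ with $[\h,\fv]\subseteq\fv$. Choose $\mu\in\h^*$ with $\h(\mu)=\ft$ and $\mu(E)\ne0$, and extend it by zero on $\fv$. The two summands are orthogonal for $B_{f_0+\varepsilon\mu}$. For small $\varepsilon\ne0$, this form is nondegenerate on $\fv$ and has radical $\ft$ on $\h$, and $(f_0+\varepsilon\mu)(E)\neq0$. It remains to rescale.
\end{proof}

Given a toral $f$, put $\ft=\g(f)$ and let $\fc$ be the centraliser of $\ft$. Then $\g=\fc\oplus[\ft,\g]$, and both summands are $\fc$-invariant. Identify $\fc^*$ with $[\ft,\g]^\perp$, the space of functionals $f'$ with $\ft\subseteq\g(f')$. For $f'\in\fc^*$, let $P(f')$ be the determinant of $B_{f'}$ on $\g/\ft$ in a fixed basis. Then $P$ is a polynomial, and
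\begin{equation}\label{eq:P}
P(f')\ne0\iff\g(f')=\ft .
\end{equation}
For $\lambda\in A(\ft)$, put
\[
F_\lambda=\{f'\in\fc^*:f'|_\ft=\lambda\},\qquad V_\lambda=\{\xi\in\Hs:Y\xi=i\lambda(Y)\xi\text{ for all }Y\in\ft\}.
\]
The space $V_\lambda$ is $\fc$-invariant, and $J$ maps $V_\lambda\setminus\{0\}$ into $F_\lambda$. The closure of $\exp\ft$ in $\Uc(\Hc)$ is a torus, whose isotypic projections preserve $\Hs$ by Lemma~\ref{lem:closure}. Hence the $V_\lambda$ span a dense subspace. Let $\Lambda=\{\lambda:V_\lambda\ne0\}$.

The next proof adapts a standard fact on prime noetherian rings: a locally ad-nilpotent element is either nilpotent or not a zero divisor.

\begin{lemma}\label{lem:dense}
If $\g$ has no nonzero compact semisimple ideal, then $\Lambda$ is Zariski dense in $A(\ft)$.
\end{lemma}

\begin{proof}
Let $R$ be the algebra of operators on $\Hs$ generated by $\g_\CC$. It is noetherian, as a quotient of the enveloping algebra. Let $\alpha\in\ft^*\setminus\{0\}$ be a root, and let $0\ne X\in\g_\CC$ satisfy $[Y,X]=i\alpha(Y)X$ for $Y\in\ft$. Then $\ad X$ is nilpotent on $\g_\CC$, and hence locally nilpotent on $R$. The formal adjoint of $X$ is $-\bar X$.

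\emph{Step 1: $X$ is not nilpotent in $R$.} Suppose that it is. Then so is $\bar X$. The span of $\Ad(G)X\cup\Ad(G)\bar X$ is the complexification of a nonzero ideal $\fk$, and has a basis of nilpotent operators. By the Poincar\'e--Birkhoff--Witt theorem, it generates a finite-dimensional algebra. Thus $\Hs$ is a sum of finite-dimensional irreducible unitary $\fk$-modules, and $\fk$ is a compact Lie algebra. On each of these modules, all elements of $\fk$ have trace zero, so the centre of $\fk$ acts as zero. Hence $\fk$ is semisimple, contrary to the hypothesis.

\emph{Step 2: if $u\in R$ and $Xu=0$, then $u=0$.} Consider the right ideal
\[
\mathcal I=\{u\in R:X^nu=0\text{ for some }n\}.
\]
The formula $X^nr=\sum_j\binom nj(\ad X)^j(r)X^{n-j}$ shows that it is also a left ideal. Since $\ad\g$ acts locally finitely on $R$ and $G$ is connected, $\mathcal I$ is $\Ad(G)$-invariant. As $\mathcal I$ is finitely generated as a right ideal, $X^N\mathcal I=0$ for some $N$. If $\mathcal I\ne0$, then $X^N$ vanishes on the span of $\mathcal I\Hs$, which is $G$-invariant and therefore dense. Taking formal adjoints twice gives $X^N=0$ on $\Hs$, contradicting Step 1.

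\emph{Step 3.} For a polynomial $q$ on $\ft^*$, let $\hat q\in R$ be obtained by substituting $-iY$ for each linear function $Y\in\ft$. It acts on $V_\lambda$ as $q(\lambda)$ and commutes with the weight projections. So $\hat q=0$ if and only if $q|_\Lambda=0$. With $q_\alpha=q(\cdot+\alpha)$, we have $\hat qX=X\widehat{q_\alpha}$. By Step 2, $q|_\Lambda=0$ therefore implies $q_\alpha|_\Lambda=0$. Iterating, $q$ vanishes on $\Lambda+\sum_\alpha\mathbb Z_{\ge0}\alpha$, where $\alpha$ runs over all roots. The common kernel of the roots is $\z$, so this set is Zariski dense in $A(\ft)$.
\end{proof}

Part (i) of the next lemma is the usual rank argument for locally linearly dependent operators; cf.\ \cite{BS}.

\begin{lemma}\label{lem:rank}
Let $\h\supseteq\z$ be a subalgebra and $V\subseteq\Hs$ a nonzero $\h$-invariant subspace. Let $\h_V$ be the ideal of elements of $\h$ having finite rank on $V$.
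\begin{enumerate}[\rm(i)]
\item There is $\eta\in V\setminus\{0\}$ with $\h\cap\g_{[\eta]}\subseteq\h_V+\z$.
\item The differential of $V\setminus\{0\}\ni\xi\mapsto J(\xi)|_\h$ at any $\eta$ has range $(\h\cap\g_{[\eta]})^\perp\subseteq\h^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $\eta$ maximising $\dim_\RR\h\eta$, and a real basis $Y_1\eta,\dots,Y_r\eta$ of $\h\eta$. Let $X\in\h$ satisfy $X\eta=0$. Suppose that $X\xi\notin\h\eta$ for some $\xi\in V$. Then the vectors $Y_j(\eta+s\xi)$ and $s^{-1}X(\eta+s\xi)=X\xi$ are independent for small $s\ne0$, contradicting maximality. So $X\in\h_V$. Every element of $\h\cap\g_{[\eta]}$ differs from such an $X$ by an element of $\z$.

(ii) For $\|\eta\|=1$, the derivative of $J(\cdot)(X)$ in the direction $\xi$ is
\[
2\operatorname{Re}\big(-iX\eta-J(\eta)(X)\eta,\ \xi\big).
\]
For $X\in\h$, it vanishes for all $\xi\in V$ if and only if $X\in\g_{[\eta]}$.
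\end{proof}

\begin{lemma}\label{lem:fibre}
For every $\lambda\in\Lambda$, the set $J(V_\lambda\setminus\{0\})$ has nonempty interior in $F_\lambda$.
\end{lemma}

\begin{proof}
We first claim that an ideal $\fb\supseteq\ft$ of $\fc$ which fixes a ray in $\Hs$ equals $\ft$. By Lemmas~\ref{lem:closure} and \ref{lem:stab}, $\fb$ is compactly embedded, so it has an $\ad\fb$-invariant complement $\fb'$ in $\fc$. Then $[\fb,\fb']\subseteq\fb\cap\fb'=0$. Thus $\fb$ is $B_f$-orthogonal to $\fb'\oplus[\ft,\g]$, and the radical of $B_f$ on $\fb$ is $\ft$. In a compact Lie algebra, every coadjoint stabiliser contains a maximal abelian subalgebra. As $\ft$ is central in $\fb$, the claim follows.

Put $V=V_\lambda$. If $\dim V<\infty$, the solvable radical of $\fc$ fixes a ray in $V$ by Lie's theorem, so it equals $\ft$. Then $\fc=\ft\oplus\fl$ with $\fl$ semisimple and $B_f$ nondegenerate on $\fl$. Coadjoint stabilisers in a nonzero semisimple algebra are nonzero, so $\fl=0$. Thus $F_\lambda$ is a point, and we are done.

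If $\dim V=\infty$, choose $0\neq\xi\in V$ orthogonal to the finite-dimensional span of $\fc_VV$. For $X\in\fc_V$ we have $\|X\xi\|^2=-(\xi,X^2\xi)=0$. So $\fc_V+\ft$ fixes $[\xi]$, and the claim gives $\fc_V\subseteq\ft$. By Lemma~\ref{lem:rank}, the map $J\colon V\setminus\{0\}\to F_\lambda$ has surjective differential at some point. Its restriction to a suitable finite-dimensional subspace is a submersion there.
\end{proof}

\subsection{Coherent state representations}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
If $G\cdot[\eta]$ is symplectic, then $\g(J(\eta))=\g_{[\eta]}$ is $\pi$-compact by Lemma~\ref{lem:stab}.

For the converse, Lemma~\ref{lem:toral} provides a toral $f$. Suppose first that $\g$ has no nonzero compact semisimple ideal. Choose an affine map $A(\ft)\ni\lambda\mapsto f_\lambda\in F_\lambda$ whose image contains $f$. The polynomial $\lambda\mapsto P(f_\lambda)$ is nonzero. By Lemma~\ref{lem:dense}, there is $\lambda\in\Lambda$ such that $P$ does not vanish identically on $F_\lambda$. By Lemma~\ref{lem:fibre}, some $\eta\in V_\lambda\setminus\{0\}$ satisfies $P(J(\eta))\ne0$. Then $\g(J(\eta))=\ft\subseteq\g_{[\eta]}$, so $G\cdot[\eta]$ is symplectic.

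In general, write $\g=\fk\oplus\g'$, where $\fk$ is the largest compact semisimple ideal and $\g'$ its centraliser. Accordingly $\pi=\sigma\otimes\pi'$, with $\sigma$ finite-dimensional and irreducible, and $\pi'$ irreducible and normalised. The stabiliser of $f|_{\g'}$ in $\g'$ lies in $\g(f)$, so it is $\pi'$-compact. By the first case, there is $\eta'$ with $\g'(J_{\pi'}(\eta'))=\g'_{[\eta']}$. A highest weight vector $v$ of $\sigma$ has a K\"ahler orbit, so $\fk(J_\sigma(v))=\fk_{[v]}$. Therefore
\[
\g(J(v\otimes\eta'))=\fk_{[v]}\oplus\g'_{[\eta']}\subseteq\g_{[v\otimes\eta']},
\]
and \eqref{eq:crit} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
Here $\pi$ is not assumed normalised. Since its kernel is discrete, $\pker(\pi)=Z(G)$ and $\g_\pi$ is $\g$ or $\g\oplus\RR$. As $\Ad(G)$ is closed, the map $G_\pi\to GL(\g_\pi)$ is proper. Together with Lemma~\ref{lem:closure}, this shows that a subalgebra is $\pi$-compact if and only if it is compactly embedded. By Lemma~\ref{lem:toral}, the requirement $f\in A_\pi$ in Theorem~\ref{thm:main}(i) can be dropped.

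If $\g$ is semisimple, then $\Ad(G)$ is closed and $\g(f)$ is the centraliser of some $Y\in\g$. If it is compactly embedded, then $Y$ is semisimple and $\g(f)$ contains a Cartan subalgebra. Conversely, every Cartan subalgebra is the centraliser of a regular element.
\end{proof}

Proposition~\ref{prop:sq}(i), applied to $G_\pi$, now gives the following. The exponential case is \cite[Prop.~3.3(i)]{BV}.

\begin{corollary}\label{cor:sq}
If an irreducible representation of a connected Lie group is square-integrable modulo its projective kernel, then it is a coherent state representation.
\end{corollary}

In Theorem~\ref{thm:main}, ``$\pi$-compact'' cannot be replaced by ``compactly embedded''.

\begin{example}\label{ex:nonclosed}
Let $\n=W\oplus(\RR^2\otimes_\RR\CC^2)$, where $W=\operatorname{Sym}^2\RR^2$ is central and $[a\otimes u,b\otimes v]=\operatorname{Im}(u,v)\,ab$. Let $N$ be the simply connected group. The group $B$ of upper triangular matrices with positive diagonal acts on $\RR^2$, and $t\in\RR$ acts on $\CC^2$ by $\operatorname{diag}(e^{it},e^{i\sqrt2t})$. The group $S=N\rtimes B$ is exponential, and $G=S\rtimes\RR$ has dimension $15$ and centreless Lie algebra. Let $f$ be a positive definite form on $\RR^2$, viewed in $W^*$ and extended by zero on the other summands. Then $\g(f)$ is the last factor $\RR$, which is compactly embedded.

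Choose a basis $\varphi,\psi$ of $(\RR^2)^*$ with $B\varphi$ open, and $\ell\in\s^*$ with
\[
\ell(ab)=\varphi(a)\varphi(b),\qquad\ell(a\otimes u)=\psi(a)\operatorname{Re}(u_1+u_2).
\]
For $\ell'\in G\ell$, let $a'$ span the kernel of the rank one form $\ell'|_W$. The real line spanned by the functional $u\mapsto\ell'(a'\otimes u)$ is constant on $S$-orbits, and is moved by every $t\ne0$. Thus the class of the representation $\sigma_\ell$ of $S$ has stabiliser $S$, and $\pi=\ind_S^G\sigma_\ell$ is irreducible \cite{Mackey}. Its kernel is discrete, because every nonzero ideal of $\g$ meets $W$ and $B\varphi^2$ spans $W^*$.

If $X\notin\s$, then $\exp\RR X$ translates $G/S=\RR$, so it has no eigenvector in $\Hc$. If $0\ne X\in\s$, then $\ad X$ is nonzero with real spectrum, so $e^{\RR\ad X}$ is unbounded. By Lemmas~\ref{lem:closure} and \ref{lem:stab}, $\g_{[\eta]}=0$ for all smooth $\eta\neq0$. All projective orbits thus have dimension $15$, and none is symplectic.
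\end{example}

\subsection{The range of the moment map}
The following is a variant of a lemma on quadratic maps of large index from control theory \cite[Ch.~20]{AS}.

\begin{lemma}\label{lem:quad}
Let $V$ be a complex vector space, and let $Q\colon V\to\RR^n$, $n\geq 1$, have Hermitian forms as components. Suppose that, for each nonzero linear form $\varphi$ on $\RR^n$, the form $\varphi\circ Q$ takes a negative value on every subspace of finite codimension. Then $Q(\xi)=0$ for some $\xi\ne0$.
\end{lemma}

\begin{proof}
Let $C=\bigcap_F\overline{Q(F)}$, where $F$ runs over the subspaces of finite codimension. For fixed $\xi$, the vectors $\zeta$ orthogonal to $\xi$ for all components of $Q$ form such a subspace, and they satisfy $Q(\xi+\zeta)=Q(\xi)+Q(\zeta)$. Hence
\begin{equation}\label{eq:cone}
\overline{Q(F)}+C\subseteq\overline{Q(F)},
\end{equation}
and $C$ is a closed convex cone.

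We show by induction on $n$ that $C=\RR^n$, the case $n=0$ being trivial. For $\varphi\ne0$, the compact sets $\{u\in\overline{Q(F)}:|u|=1,\ \varphi(u)\le0\}$ have the finite intersection property. So no linear form is positive on $C\setminus\{0\}$, and $C$ contains a line $L$. By induction, $Q(F)$ has dense image in $\RR^n/L$. By \eqref{eq:cone}, it is dense in $\RR^n$.

We can now choose successively $\xi_0,\dots,\xi_n$, pairwise orthogonal for $Q$, such that the $Q(\xi_j)$ are the vertices of a simplex with $0$ in its interior. Write $\sum a_jQ(\xi_j)=0$ with $a_j>0$, and put $\xi=\sum\sqrt{a_j}\,\xi_j$. Then $Q(\xi)=0$. Also $\xi\neq0$, since its $Q$-pairing with $\xi_0$ is $\sqrt{a_0}\,Q(\xi_0)\ne0$.
\end{proof}

\begin{proposition}\label{prop:range}
If $\g_{[\eta]}=\z$ for all $\eta\in\Hs\setminus\{0\}$, then $\Ran J=\Omega_\pi$.
\end{proposition}

\begin{proof}
We may assume $\g\ne\z$. By Lemma~\ref{lem:rank}(ii), $\Ran J$ is open in $A(\g)$, so it lies in $\Omega_\pi$. Let $f\in\Omega_\pi$, and define $Q\colon\Hs\to(\ker f)^*$ by $Q(\xi)(X)=(-iX\xi,\xi)$.

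Let $0\ne X\in\ker f$. Since $f$ is an interior point of $\conv(\Ran J)$, the form $Q(\cdot)(X)$ takes a negative value. The operator $-iX$ is essentially self-adjoint on $\Hs$, and its closure has no eigenvectors by Lemma~\ref{lem:stab}(ii). So the spectral subspace of some compact interval in $(-\infty,0)$ is infinite-dimensional. Approximating in the graph norm, we find subspaces of $\Hs$ of arbitrarily large dimension on which $Q(\cdot)(X)$ is negative definite. Lemma~\ref{lem:quad} now gives $\xi\ne0$ with $Q(\xi)=0$, that is, $J(\xi)=f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose that all orbits are symplectic, and apply Lemma~\ref{lem:rank}(i) with $\h=\g$ and $V=\Hs$. The span of $\g_VV$ is finite-dimensional and $G$-invariant, hence zero. So $\g(J(\eta))=\g_{[\eta]}=\z$ for some $\eta$. The Zariski open set $\{f\in A(\g):\g(f)=\z\}$ is therefore dense.

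Assume that $\g_{[\xi]}\ne\z$ for some smooth $\xi\neq0$. Lemma~\ref{lem:toral}, applied to $J(\xi)$, gives a toral $f$ with $\ft\ne\z$. The action map $G\times(\fc^*\cap A(\g))\to A(\g)$ is a submersion at $(e,f)$, because $\ft^\perp+(\fc^*\cap\z^\perp)=\z^\perp$. All points in its image have stabilisers of dimension at least $\dim\ft>1$. This contradicts the density just proved.

Hence Proposition~\ref{prop:range} applies, and every point of $\Omega_\pi=\Ran J$ has stabiliser $\z$. The connected set $\Omega_\pi$ is thus a union of open orbits, so it is one orbit.

Conversely, let $\Omega_\pi$ be an orbit. As it is open in $A(\g)$, its points have stabiliser $\z$. For smooth $\eta\neq0$, the compact closure of $G_{[\eta]}$ acts linearly on $\g^*$ and preserves the convex set $\Omega_\pi$, by Lemma~\ref{lem:closure}. It has a fixed point there, so $\g_{[\eta]}=\z$. Proposition~\ref{prop:range} gives $J(\eta)\in\Omega_\pi$, and \eqref{eq:crit} applies.
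\end{proof}

\begin{remark}
If $\dim\Hc<\infty$, then all orbits are symplectic exactly when $G$ is transitive on the projective space. Indeed, \eqref{eq:crit} and Lemma~\ref{lem:rank}(ii) force an invariant Euclidean norm of $J$ to be constant, while this norm is maximal only on the highest weight orbit.
\end{remark}

\section{Unimodular groups and square-integrable representations}\label{sec:unimod}

In the next two results, $G$ is unimodular, $\pi$ is normalised, $f$ is toral, and $F=F_{f|_\ft}$.

\begin{lemma}\label{lem:unimod}
Every $f'\in F$ satisfies $\g(f')=\ft$. If $X\in\fc$ and $e^{\RR\ad X}$ is bounded, then $X\in\ft$.
\end{lemma}

\begin{proof}
The connected subgroup with Lie algebra $\fc$ preserves $F$. It acts on $\g/\ft$ with determinant one, so it preserves $P$. Its orbit through $f$ has dimension $\dim\fc/\ft=\dim F$. Thus the polynomial $P$ is constant on an open subset of $F$, hence on $F$, and \eqref{eq:P} gives the first assertion. For the second, averaging yields a point of $F$ fixed by $\exp\RR X$.
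\end{proof}

\begin{proposition}\label{prop:structure}
There are closed connected subgroups $S$ and $M$, with $G=SM$ and $S\cap M=Z$, such that:
\begin{enumerate}[\rm(i)]
\item $S$ is normal and unimodular, and $S/Z$ acts simply transitively on $A(\s)$;
\item $M$ is the stabiliser in $G$ of some $\ell\in A(\s)$, and $\m$ is reductive with Cartan subalgebra $\ft$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\fr$ be the solvable radical. A compact group of automorphisms preserves some Levi subalgebra \cite{Mostow}, so we may choose one, $\fl$, with $[\ft,\fl]\subseteq\fl$. For $X\in\ft$, let $X'\in\fl$ induce the same derivation of $\fl$. Then $X-X'$ centralises $\fl$, so it lies in $\fr$. The element $X'$ commutes with $\ft$. It is elliptic in $\fl$, and hence in the $\fl$-module $\g$. By Lemma~\ref{lem:unimod}, $X'\in\ft$. Thus $\ft$ lies in the reductive subalgebra $\m=\fl\oplus(\ft\cap\fr)$, which acts semisimply on $\g$.

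The ideal $[\g,\fr]+\z$ consists of ad-nilpotent elements, so it meets $\ft$ in $\z$. Choose a subspace $\s$ with
\[
[\g,\fr]+\z\subseteq\s\subseteq\fr,\qquad\s+(\ft\cap\fr)=\fr,\qquad\s\cap\ft=\z .
\]
It is an ideal of $\g$, and hence unimodular. Write $\s=\z\oplus\fv$ with $[\m,\fv]\subseteq\fv$, so that $\g=\m\oplus\fv$. Let $f'$ agree with $f$ on $\m$ and vanish on $\fv$. Then $f'\in F$, so $\g(f')=\ft$. Since $\m$ and $\fv$ are $B_{f'}$-orthogonal, $B_{f'}$ is nondegenerate on $\fv$, and $\m(f|_\m)=\ft$. The last equality shows that $\ft$ is maximal abelian in $\m$, and thus a Cartan subalgebra.

Let $S$ and $M$ be the corresponding connected subgroups, and put $\ell=f'|_\s$. The orbit $S\ell$ is open in $A(\s)$. As in Lemma~\ref{lem:unimod}, the determinant of $B_{\ell'}$ on $\s/\z$ is a nonzero constant for $\ell'\in A(\s)$. So all $S$-orbits are open, and $S$ is transitive. Since $A(\s)$ is simply connected, $S(\ell)$ is connected and equals $Z$. As $G=SM$ and $M$ fixes $\ell$, the stabiliser of $\ell$ is $M$, which is therefore closed. The subgroup $S$ is closed because its orbit map $S\to A(\s)$ is proper.
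\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unimod}]
We have $G_\pi/Z=G/Z(G)$, and $G_\pi$ inherits unimodularity, amenability and closedness of the adjoint group. Except in the last paragraph, we assume that $\pi$ is normalised.

(i) If all orbits are symplectic, Theorem~\ref{thm:main}(ii) gives $f\in A(\g)$ with $\g(f)=\z$. By Lemma~\ref{lem:unimod}, all orbits in $A(\g)$ are open. As above, $G/Z$ then acts simply transitively on $A(\g)$. Proposition~\ref{prop:sq}(ii) shows that $\pi$ is square-integrable. A compact subgroup of $G/Z$ has a fixed point in $A(\g)$, so it is trivial.

Conversely, Proposition~\ref{prop:sq}(i) gives $f$ with $G(f)_0$ compact, hence equal to $Z$. By Lemma~\ref{lem:unimod}, all points of $A(\g)$ have stabiliser $\z$, and \eqref{eq:crit} applies to every $\eta$.

(ii) Let $\eta\ne0$ be smooth, and let $K$ and $G^\sharp$ be as in Lemma~\ref{lem:sharp}. Since $K$ is compact and $G^\sharp$ is unimodular, $\eta$ is admissible if and only if the representation of $G^\sharp$ on $\Hc$ is square-integrable.

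Suppose that $G\cdot[\eta]=G^\sharp\cdot[\eta]$ is symplectic. By \eqref{eq:crit}, the Lie algebra $\fk$ of $K$ is a coadjoint stabiliser in $\g^\sharp$. By Lemma~\ref{lem:toral}, there is a toral functional on $\g^\sharp$ with $\exp\ft$ compact. Apply Proposition~\ref{prop:structure} to $G^\sharp$. By amenability, $[\m,\m]$ is compact, so $M$ is compact. Every element of $A(\g^\sharp)$ is conjugate to an extension of $\ell$, and hence has compact stabiliser. By Proposition~\ref{prop:sq}(ii), $\eta$ is admissible.

Suppose conversely that $\eta$ is admissible. Proposition~\ref{prop:sq}(i) and Lemma~\ref{lem:toral} give a toral $f\in A(\g^\sharp)$ with $T=\exp\ft$ compact. By Lemma~\ref{lem:unimod}, $T$ is a maximal torus of $G^\sharp$. Maximal tori of a connected Lie group are conjugate, so a conjugate of $T$ contains a maximal torus of $K_0$. Since $\g^\sharp=\g+\fk$ and $[\g^\sharp,\g^\sharp]\subseteq\g$, it follows that $\g^\sharp=\g+\ft$. Hence $\g(f|_\g)=\g\cap\ft$ is $\pi$-compact, and Theorem~\ref{thm:main}(i) applies.

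If $\Ad(G)$ is closed, then $G_{[\eta]}$ is compact by Lemmas~\ref{lem:closure} and \ref{lem:stab}. So $G^\sharp=G$, which gives the last assertion of (ii).

(iii) Let $\pi$ be a coherent state representation and $f$ a toral functional. Since $\Ad(G)$ is closed, $T=G(f)_0$ is compact. Take $S$ and $M$ from Proposition~\ref{prop:structure}, and a genuine irreducible representation $\sigma$ of $S$. It is square-integrable by Proposition~\ref{prop:sq}(ii). Conjugation acts continuously on $L^2(S)$, and coefficients of inequivalent square-integrable representations are orthogonal. So the connected group $G$ fixes the class of $\sigma$.

Consider the central circle extension of $G/S\cong M/Z$ defined by the multiplier in (F3). The preimage of $T/Z$ is compact, connected and nilpotent, so it is a torus. The extension is therefore reductive, and the Lie algebra of this torus is a Cartan subalgebra. By (F2) and (F3), $G$ has a square-integrable representation. Its pullback to the original group is irreducible and square-integrable modulo the centre.

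Conversely, let the original group $G$ have an irreducible representation that is square-integrable modulo $Z(G)$, with central character $\chi$. Apply Proposition~\ref{prop:sq}(i) to $(G\times\TT)/\{(z,\chi(z)^{-1}):z\in Z(G)\}$. This gives $f\in\g^*$ with $\g(f)$ compactly embedded, and Corollary~\ref{cor:closed} concludes the proof.
\end{proof}

\begin{example}
Both hypotheses are needed for the last assertion of Theorem~\ref{thm:unimod}(ii). By Corollary~\ref{cor:closed}, the irreducible principal series of $SL(2,\RR)$ have symplectic orbits, although they are not square-integrable.

Next, let $\RR$ act on the Heisenberg group $\CC^2\times\RR$ by rotations with frequencies $1$ and $\sqrt2$. The semidirect product is solvable and unimodular. Its Fock representation has discrete kernel, and the orbit of the vacuum is the symplectic space $\CC^2$. The modulus of the vacuum coefficient is invariant under the noncompact rotation subgroup $\RR$, so the representation is not square-integrable modulo the centre.
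\end{example}

\section{Application: exponential Lie groups}\label{sec:exp}

Let $G$ be exponential, and let $\Oc_\pi$ be the coadjoint orbit associated with $\pi$. By \cite[Cor.~8, p.~274]{AL},
\begin{equation}\label{eq:AL}
\overline{\Ran J_\pi}=\overline{\conv\Oc_\pi}.
\end{equation}

\begin{theorem}\label{thm:exp}
For every irreducible unitary representation $\pi$ of an exponential Lie group, $\Ran J_\pi$ is the relative interior of $\conv\Oc_\pi$. Moreover:
\begin{enumerate}[\rm(i)]
\item some projective orbit is symplectic if and only if the affine hull of $\Oc_\pi$ contains a relatively open coadjoint orbit;
\item all projective orbits are symplectic if and only if the relative interior of $\conv\Oc_\pi$ is a coadjoint orbit.
\end{enumerate}
\end{theorem}

\begin{proof}
The assertions are trivial for characters, so assume $\dim\Hc=\infty$. The algebra $\g_\pi$ is a quotient of $\g\oplus\RR$, so none of its adjoint operators has a nonzero purely imaginary eigenvalue. By Lemma~\ref{lem:closure}, its $\pi$-compact subalgebras lie in $\z$. Lemma~\ref{lem:stab} and Proposition~\ref{prop:range} show that $\Ran J_\pi=\Omega_\pi$ is convex and open in $A_\pi$. By \eqref{eq:AL}, $A_\pi$ is the affine hull of $\Oc_\pi$ and $\Omega_\pi$ is the relative interior of $\conv\Oc_\pi$. Finally, $\g_\pi(f)=\z$ means that the orbit of $f$ is open in $A_\pi$. Now (i) and (ii) follow from Theorem~\ref{thm:main}.
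\end{proof}

If $G/\pker(\pi)$ is unimodular, an open orbit in $A_\pi$ is all of $A_\pi$, by Lemma~\ref{lem:unimod}. Together with Proposition~\ref{prop:sq}(ii) and Corollary~\ref{cor:sq}, this recovers \cite[Thm.~3.4]{BV}. Without unimodularity, square-integrability neither implies nor follows from all orbits being symplectic.

\begin{example}
Consider the exponential group of \cite[Ex.~3.5]{BV}. Its Lie algebra has basis $A,B,P,Q,R,S$ and nonzero brackets
\begin{gather*}
[P,Q]=R,\quad[P,R]=S,\quad[A,P]=\tfrac12P,\quad[A,R]=\tfrac12R,\quad[A,S]=S,\\
[B,P]=-\tfrac12P,\quad[B,Q]=Q,\quad[B,R]=\tfrac12R .
\end{gather*}
With $(q,r,s)=(f(Q),f(R),f(S))$, the Pfaffian of $B_f$ is $\pm s(qs-r^2/2)$. The open orbits are the connected components of the set where it is nonzero. Two of them are
\[
\Oc_+=\{s>0,\ 2qs>r^2\},\qquad\Oc_-=\{s>0,\ 2qs<r^2\}.
\]

It is shown in \cite{BV} that the representation $\pi$ attached to $B^*+S^*$ has trivial projective kernel and is not square-integrable. Its coadjoint orbit lies in the closure of the convex set $\Oc_+$. Thus $\Omega_\pi$ is a nonempty invariant subset of $\Oc_+$, and so equals $\Oc_+$. Hence all projective orbits of $\pi$ are symplectic.

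The representation attached to $\Oc_-$ is square-integrable by \cite[Prop.~2.4]{BV}. However, $\conv\Oc_-=\{s>0\}$ is not a coadjoint orbit. So this representation has both symplectic and nonsymplectic projective orbits.
\end{example}

\end{document}
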